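\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}

\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\X}{\mathfrak X}
\newcommand{\hh}{\mathfrak h}
\newcommand{\vv}{\mathfrak v}
\newcommand{\bd}{\mathbf d}
\newcommand{\bi}{\mathbf i}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\dn}[1]{\lfloor #1\rfloor}
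\DeclareMathOperator{\add}{sum}

\title[Lattice cohomology and the drop of the delta invariant]{Lattice cohomology of curve singularities\\ and the drop of the delta invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Agoston and N\'emethi attached to a flat deformation of reduced curve singularities one morphism $\HH^0(C_0)\to\HH^0(C_t)$ of lattice cohomologies. We show that it comes from a corner of a whole box of maps. If the delta invariant drops by $d$, the deformation determines a splitting $d=d_1+\dots+d_s$ and a map from the lattice space of $C_t\sqcup A_{2d_1}\sqcup\dots\sqcup A_{2d_s}$ to that of $C_0$, which respects the Hilbert function and its dual separately. The added factor is the best possible.

This gives $\prod_k(d_k+1)$ morphisms of degree zero on the full lattice cohomology. They can be linearly independent, but they agree after multiplication by $U$. For Gorenstein curves the total map is equivariant, with no assumption on the delta invariant. The functoriality and equivariance conjectures of \'Agoston and N\'emethi are special cases. The main tool is a homotopical Clifford theorem for fractional ideals.
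\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
In this note we determine how the part of the delta invariant which is lost in a deformation acts on lattice cohomology.

Let $C$ be a reduced complex curve germ with $r$ branches. Its valuations define the Hilbert function $\hh$ on $\Z^r$, the dual function $\hh^\circ(\ell)=\hh(\ell)-|\ell|+\delta$, and the weight $w=\hh+\hh^\circ-\delta$. Here $|\ell|$ is the sum of the coordinates. Let $S_n$ be the union of the lattice cubes whose vertices have weight $\le n$. The lattice cohomology of \cite{AN} is the graded $\Z[U]$-module $\HH^*(C)=\bigoplus_nH^*(S_n,\Z)$, and the components of the spaces $S_n$ form the graded root $\mathfrak R(C)$. If $C$ is Gorenstein with conductor $c$, both carry the involution induced by $\iota(\ell)=c-\ell$.

The main deformation theorem of \cite[\S6.4]{AN} assigns to a flat family $\{C_t\}$ a map $\mathfrak R(C_t)\to\mathfrak R(C_0)$ and a morphism $\HH^0(C_0)\to\HH^0(C_t)$. That paper ends with two conjectures. The \emph{functoriality conjecture} says that the morphism extends to all $\HH^q$. The \emph{equivariance conjecture} says that the map of roots commutes with $\iota$ for $\delta$-constant Gorenstein families. The first holds if $C_0$ is irreducible, and for families of plane curves with $\delta$ and $r$ constant \cite[Theorem 3.5.1]{N}. It is still recorded as a conjecture in \cite[Remark 7.2.8]{NS}.

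The numerical prototype is the inequality $\hh_0(|\ell|)\le\hh_t(\ell)$ of Gorsky and N\'emethi \cite[\S4.5]{GN}, valid for irreducible $C_0$. Floer theoretic versions for plane curves appear in \cite{BL,BCG,BG}.

\subsection{}
Fix a flat deformation $\{C_t\}_{t\in(\CC,0)}$ of a reduced germ $C_0$. For $t\ne0$ we regard $C_t$ as a multigerm at a finite set of points which trace an analytic curve $\Sigma$. This set can be the origin, as in \cite{AN}, or the set of all singular points. Normalize the total space along $\Sigma$. The new special fibre is a reduced multigerm. The delta invariants $d_1,\dots,d_s$ of its points add up to
\[
d=\delta(C_0)-\delta(C_t).
\]
We call $\bd=(d_1,\dots,d_s)$ the \emph{type} of the deformation, and we put $Q_\bd=\prod_k[0,d_k]$. Roundings of vectors are taken coordinatewise.

\begin{main}
The deformation determines, up to homotopy, a continuous map $\Phi\colon\R^{r_t}\times Q_\bd\to\R^{r_0}$ such that
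\[
\hh_0(\up{\Phi(x,u)})\le\hh_t(\up x)+|\up u|,\qquad
\hh_0^\circ(\dn{\Phi(x,u)})\le\hh_t^\circ(\dn x)+d-|\dn u|.
\]
The homotopies satisfy the same inequalities. Moreover, the following hold.
\begin{enumerate}
\item[(a)] For every lattice point $\bi\in Q_\bd$, the map $\Phi_\bi=\Phi(\,\cdot\,,\bi)$ induces a map of graded roots and degree zero $\Z[U]$-morphisms $\Phi_\bi^*\colon\HH^q(C_0)\to\HH^q(C_t)$ for all $q\ge0$. The product $U\Phi_\bi^*$ is independent of $\bi$. On graded roots and on $\HH^0$, the corner $\Phi_{\mathbf 0}$ induces the maps of \cite{AN}.
\item[(b)] If $C_0$ is Gorenstein, $\Phi$ can be chosen with $\Phi(\iota x,\bd-u)=\iota\Phi(x,u)$. In particular, $U\Phi_{\mathbf 0}^*$ is always equivariant. The map of roots induced by $\Phi_{\mathbf 0}$ is equivariant if and only if $d=0$.
\item[(c)] Under iterated degenerations the maps compose and the indices $\bi$ add, in the sense of Theorem \ref{th:comp}.
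\item[(d)] The factor $Q_\bd$ is optimal. For every $\bd$ there is a deformation of type $\bd$ for which the $\Phi^*_\bi$ are linearly independent, and for which any bifiltered space that can replace $Q_\bd$ admits a bifiltered map to $Q_\bd$.
\end{enumerate}
\end{main}

The box $Q_\bd$ is the lattice space of the multigerm $A_{2d_1}\sqcup\dots\sqcup A_{2d_s}$. Thus every deformation behaves like a $\delta$-constant one, once these double points are added to the nearby fibre. The functoriality conjecture concerns only the corner $\bi=\mathbf 0$, and the equivariance conjecture only the case when the box is a point.

The rest of the box carries further information. For irreducible $C_0$, in any embedding dimension, we obtain
\begin{equation}\label{eq:intro}
\hh_0(|\ell|+2i)\le\hh_t(\ell)+i\qquad(0\le i\le d).
\end{equation}
The case $i=0$ is the Gorsky--N\'emethi inequality, and the cases $0<i<d$ do not follow from the two extreme ones (Example \ref{ex:num}). In Example \ref{ex:2552} the map $\Phi$ detects all of $\HH^1(C_0)$, while $\Phi_{\mathbf 0}^*$ vanishes on it.

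\subsection{}
We take limits in Grassmannians, as in \cite{GN,AN}. However, we apply this to the fractional ideals of the normalization of $C_t$, and not to their traces on the local algebra. The limits are modules over the special fibre described above. Each cube then determines a subset of $\R^{r_0}$ into which it should be mapped, and the main point is that these subsets are contractible (Theorem \ref{th:cliff}).

For one branch this is a local form of Clifford's inequality for torsion free sheaves \cite[Appendix]{EKS}. For the free module it refines the Nonpositivity Theorem of Kubasch, N\'emethi and Schefler \cite{KNS}. Their strategy of bounding the weights of critical lattice points and retracting at the other points is the model for our proof. The symmetric use of $\hh$ and $\hh^\circ$ on all of $\Z^r$ appears in \cite{NS}.

The statement was suggested by knot Floer homology, where a cobordism of genus $d$ induces a map for each splitting of its genus into two parts \cite{Z}. For two irreducible plane germs, inequalities like \eqref{eq:intro} are accessible by such methods; compare the correction term formula used in \cite{BCG}. We do not use Floer theory, and we do not identify our maps with its cobordism maps.

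\section{Preliminary. The two filtrations of the lattice}

\subsection{Fractional ideals and duality}\label{ss:frac}
By a \emph{curve} we mean a reduced multigerm $C$. Let $\cO$ be its semilocal algebra, $\overline\cO=\prod_{\alpha=1}^r\CC\{t_\alpha\}$ the normalization, $K$ the total ring of fractions, and $\vv=(\vv_1,\dots,\vv_r)$ the valuations. Let $\{E_\alpha\}$ be the basis of $\Z^r$, and put
\[
E_I=\sum_{\alpha\in I}E_\alpha,\qquad L_\ell=\{f\in K:\vv(f)\ge\ell\}\quad(\ell\in\Z^r).
\]
The conductor $c$ is the smallest lattice point with $L_c\subset\cO$.

A \emph{fractional ideal} is an $\cO$-module $N$ with $L_m\subset N\subset L_{-m}$ for some $m$. We write $\vv(N)$ for the coordinatewise minimum of $\vv$ on $N$. It is attained by a generic element. For fractional ideals $N,M$ set
\[
\rho(N,M)=\dim N/(N\cap M)=\dim(N+M)/M.
\]
This is increasing in $N$ and decreasing in $M$. The chain $N\supset N\cap M\supset N\cap M\cap P$ gives
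\begin{equation}\label{eq:tri}
\rho(N,P)\le\rho(N,M)+\rho(M,P).
\end{equation}
The index $\chi(N)=\rho(\cO,N)-\rho(N,\cO)$ satisfies $\chi(N)-\chi(M)=\dim M/N$ for $N\subset M$. In this notation
\[
\hh(\ell)=\rho(\cO,L_\ell),\qquad \hh^\circ(\ell)=\rho(L_\ell,\cO),\qquad \chi(L_\ell)=|\ell|-\delta .
\]

Let $M^\perp$ be the orthogonal of $M$ for the pairing $\langle f,g\rangle=\sum_\alpha\operatorname{res}(f_\alpha g_\alpha\,dt_\alpha)$ on $K$. This pairing is perfect on $L_{-m}/L_m$ for all $m\geq 0$. Hence $M^\perp$ is a fractional ideal, and
\begin{equation}\label{eq:perp}
M^{\perp\perp}=M,\qquad L_m^\perp=L_{-m},\qquad\rho(N,M)=\rho(M^\perp,N^\perp).
\end{equation}
The module $\omega=\cO^\perp$ is Rosenlicht's dualizing module \cite[Ch.~IV]{S}. We have $M^\perp=\omega:M$ and $\dim\omega/L_0=\delta$.

If $C$ is Gorenstein, then $\omega=g\cO$ for a unit $g$ of $K$. In that case $M^*:=\cO:M$ equals $g^{-1}M^\perp$, and therefore
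\begin{equation}\label{eq:star}
L_m^*=L_{c-m},\qquad\rho(N,M)=\rho(M^*,N^*),\qquad\chi(M^*)=-\chi(M),\qquad|c|=2\delta.
\end{equation}

\subsection{Bifiltered spaces}
A \emph{bifiltered space} is a topological space with two functions $\hh,\hh^\circ$ taking values in $\Z_{\ge0}$. A \emph{morphism} is a continuous map which increases neither function. The symbol $\simeq$ between morphisms means a homotopy through morphisms. On a product we add the functions of the factors.

The \emph{lattice space} $\X(C)$ is $\R^r$ with $\hh(x)=\hh(\up x)$ and $\hh^\circ(x)=\hh^\circ(\dn x)$. It turns disjoint unions into products. Put $w=\hh+\hh^\circ-\delta$ and $S_n=\{w\le n\}\subset\R^r$. The next lemma, essentially contained in \cite[\S\S3.1, 4.2]{AN}, shows that these spaces compute $\HH^*(C)$ and $\mathfrak R(C)$. The operator $U$ is the restriction from $S_{n+1}$ to $S_n$.

\begin{lem}\label{lem:basic}
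{\rm(a)} $w(x)$ is the largest weight of a vertex of the smallest cube containing $x$.

{\rm(b)} $\R^r_{\ge0}$ and the rectangle $[0,c]$ are deformation retracts of $\X(C)$ through morphisms.
\end{lem}

\begin{proof}
(a) Let the cube be $[\ell,\ell+E_I]$. By monotonicity no vertex has weight above $w(x)$. The coefficients of $t_\alpha^{\ell_\alpha}$, $\alpha\in I$, are linear forms on $\cO\cap L_\ell$. Let $J\subset I$ index a basis of their span. Then $\hh(\ell+E_J)=\hh(\ell)+|J|=\hh(\ell+E_I)$. Hence $\hh^\circ(\ell+E_J)=\hh^\circ(\ell)$ and $w(\ell+E_J)=w(x)$.

(b) Moving $x$ linearly to $\max\{x,0\}$ preserves $\hh$, since $\cO\subset L_0$, and does not increase $\hh^\circ$. Moving it to $\min\{x,c\}$ preserves $\hh^\circ$, since $L_c\subset\cO$, and does not increase $\hh$.
\end{proof}

We make $Q_\bd$ a bifiltered space by $\hh(u)=|\up u|$ and $\hh^\circ(u)=|\bd-\dn u|$. The germ $A_{2d}$ has semigroup $\langle2,2d+1\rangle$, so $u\mapsto2u$ identifies $Q_\bd$ with the rectangle $[0,c]$ of $\bigsqcup_kA_{2d_k}$.

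\subsection{Carriers}\label{ss:carrier}
A \emph{carrier} on a cubical complex $Z$ assigns to each point $z$ a subcomplex $Y(z)\subset\R^r$. We require that $Y(z)$ depends only on the open cell of $z$, and that $Y(z')\subset Y(z)$ when $z'$ is in the closure of that cell. A continuous map $f$ is \emph{carried} by $Y$ if $f(z)\in Y(z)$ for all $z$.

If every $Y(z)$ is contractible (in particular nonempty), then carried maps exist, and any two are homotopic through carried maps. This is the standard carrier lemma, proved by extension over the skeleta of $Z$ and of $Z\times[0,1]$.

\section{A homotopical Clifford theorem}

\subsection{The statement}
In this section $C$ is a germ, that is, $\cO$ is \emph{local}. For fractional ideals $N\subset M$ write
\[
a(m)=\rho(N,L_m),\qquad b(m)=\rho(L_m,M)\qquad(m\in\Z^r),
\]
and define
\[
Y_{i,j}(N,M)=\{y\in\R^r:\ a(\up y)\le i,\ b(\dn y)\le j\}.
\]
The function $a$ is increasing and $b$ is decreasing. So $Y_{i,j}$ is a cubical complex, and it contains a cube exactly when it contains its vertices. It is finite, since $a$ (respectively $b$) tends to infinity when some coordinate tends to $+\infty$ (respectively $-\infty$).

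\begin{thm}\label{th:cliff}
If $i,j\ge0$ are integers with $i+j\ge\delta$, then $Y_{i,j}(N,M)$ is contractible.
\end{thm}

Dividing $N$ and $M$ by a generic element of $N$ only translates $Y_{i,j}$. Hence we may assume that
\begin{equation}\label{eq:norm}
1\in N\subset L_0 .
\end{equation}

\subsection{The inequality at critical points}

\begin{lem}\label{lem:key}
Assume \eqref{eq:norm}. Let $m\ge0$ be a nonzero lattice point with support $J$. If $b(m-E_\alpha)>b(m)$ for all $\alpha\in J$, then
\[
a(m)+b(m-E_J)\le\delta+1 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:perp}, $b(m)=\rho(M^\perp,L_{-m})$. So the hypothesis says that a generic $g\in M^\perp\cap L_{-m}$ has $\vv_\alpha(g)=-m_\alpha$ for all $\alpha\in J$. We estimate the three quotients of the chain
\[
L_0\ \subset\ \omega\cap L_{-E_J}\ \subset\ \omega\cap L_{-m}\ \subset\ \omega .
\]

Since $\cO$ is local, an element of $L_{-E_J}$ lies in $\omega$ exactly when the sum of its residues is zero. Thus the first quotient has dimension $|J|-1$.

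Since $N\subset M\cap L_0$, multiplication by $g$ maps $N$ into $\omega\cap L_{-m}$. For $f\in N$ we have $fg\in L_{-E_J}$ if and only if $f\in L_{m-E_J}$. Thus the second quotient has dimension at least $a(m-E_J)$.

Since $1\in M$, we have $M^\perp\subset\omega$. Thus the third quotient has dimension at least $b(m)$. Altogether,
\begin{equation}\label{eq:k1}
|J|-1+a(m-E_J)+b(m)\le\delta .
\end{equation}

Let $V\subset W$ be the images of $N\cap L_{m-E_J}$ and $M\cap L_{m-E_J}$ in $L_{m-E_J}/L_m=\CC^J$. Then
\[
a(m)-a(m-E_J)=\dim V,\qquad b(m-E_J)-b(m)=|J|-\dim W.
\]
The sum of these two numbers is at most $|J|$. Together with \eqref{eq:k1} this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{th:cliff}}
Assume \eqref{eq:norm} and put $Y^+_{i,j}=Y_{i,j}\cap\R^r_{\ge0}$. Moving $y$ linearly to $\max\{y,0\}$ preserves $a(\up y)$ and does not increase $b(\dn y)$. So $Y^+_{i,j}$ is a deformation retract of $Y_{i,j}$.

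We claim that $Y^+_{i+1,j}$ collapses onto $Y^+_{i,j}$ whenever $i,j\ge0$ and $i+j\ge\delta$. Remove the vertices $m$ with $a(m)=i+1$ one by one, in decreasing order of $|m|$, together with all cubes containing them. Such an $m$ is nonzero, because $a(0)=0$. Let $J$ be its support. When the turn of $m$ comes, all vertices above $m$ have been removed, and none below it. Hence the remaining cubes containing $m$ are the cubes $[m-E_I,m]$ with $I$ in
\[
\Lambda=\{I\subset J:\ b(m-E_I)\le j\}.
\]

There is an $\alpha\in J$ such that $I\in\Lambda$ implies $I\cup\{\alpha\}\in\Lambda$. Indeed, suppose first that $b(m-E_\alpha)=b(m)$ for some $\alpha\in J$, that is, $L_{m-E_\alpha}\subset L_m+M$. For $\alpha\notin I$ we get
\[
L_{m-E_I-E_\alpha}=L_{m-E_I}+L_{m-E_\alpha}\subset L_{m-E_I}+M,
\]
so $b(m-E_I-E_\alpha)=b(m-E_I)$, and this $\alpha$ works. If there is no such $\alpha$, Lemma \ref{lem:key} gives $b(m-E_J)\le\delta-i\le j$. Then $\Lambda$ contains all subsets of $J$, and any $\alpha$ works.

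Now remove the pairs of cubes indexed by $I$ and $I\cup\{\alpha\}$, where $\alpha\notin I\in\Lambda$, in decreasing order of $|I|$. Each step is an elementary collapse. This proves the claim.

Thus $Y_{i,j}\subset Y_{i+1,j}$ is a homotopy equivalence in the stated range, for every pair $N\subset M$. By \eqref{eq:perp},
\[
Y_{i,j}(N,M)=-Y_{j,i}(M^\perp,N^\perp),
\]
so the same holds for $Y_{i,j}\subset Y_{i,j+1}$. Therefore $Y_{i,j}$, $Y_{i,j+\delta}$, $Y_{0,j+\delta}$ and $Y^+_{0,j+\delta}$ are homotopy equivalent. The last space is $\{0\}$. Indeed, $1\in N$ excludes every other point, and $b(0)\le\rho(L_0,\cO)=\delta$. \qed

\begin{rem}
(a) If $r=1$, then $Y_{a(m)-1,b(m)-1}$ is empty. So $a(m)+b(m)\le\delta+1$ whenever both terms are positive. This has the shape of Clifford's inequality $h^0+h^1\le g+1$.

(b) For $N=M=\cO$, the space $S_n$ is the union of the $Y_{i,j}$ with $i+j=n+\delta$. Ordered by $i$, each meets the union of the preceding ones in $Y_{i-1,j}$. Hence $S_n$ is contractible for $n>0$, which is the Nonpositivity Theorem of \cite{KNS}.
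\end{rem}

\section{The deformation map. Construction and properties}

\subsection{Limits of fractional ideals}
In order to compose deformations we allow an arbitrary base. Let $\cC\to B$ be a flat holomorphic family of reduced curves. A \emph{marked fibre} is the multigerm of a fibre at a finite set. Let $C_\nu$ be marked fibres over points $b_\nu\to b$, with a fixed number of marked points. Assume that each of these points converges to a marked point of a marked fibre $C$ over $b$.

We work separately near each marked point of $C$, where we embed $\cC$ in $\CC^e\times B$. Let $p$ be a polynomial which vanishes on no branch of $C$. By flatness, the spaces $\tilde p^{-1}\cO/\tilde p\cO$, taken on the fibre over $\tilde b$, form a vector bundle over the pairs $(\tilde b,\tilde p)$ near $(b,p)$. Here $\tilde p$ runs over polynomials of bounded degree.

Extend a fractional ideal $N(\nu)$ of $C_\nu$ to a sheaf which equals $\cO$ away from the marked points. We write $N(\nu)\to N$ if
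\[
p_\nu\cO\subset N(\nu)\subset p_\nu^{-1}\cO
\]
for some sequence $p_\nu\to p$ as above, and $N(\nu)/p_\nu\cO$ tends to $N/p\cO$ in the Grassmann bundle. Comparing two choices of $p_\nu$ with their product shows that the choice is irrelevant. The limit is a fractional ideal of $C$, and the following hold.
\begin{enumerate}
\item[(L1)] If $\rho(\cO,N(\nu))$ and $\rho(N(\nu),\cO)$ are bounded, then a subsequence converges.
\item[(L2)] $\cO_{C_\nu}\to\cO_C$, and inclusions $N\subset M$ and $NM\subset P$ pass to the limit.
\item[(L3)] For large $\nu$ we have $\rho(N,M)\le\rho(N(\nu),M(\nu))$ and $\chi(N)=\chi(N(\nu))$.
\end{enumerate}
For (L1), take for $p_\nu$ a fixed large power of $\prod_q(z-z(q))$, where $z$ is a generic linear form and $q$ runs over the marked points. Then use compactness of the Grassmannian. Property (L2) is continuity of multiplication. Property (L3) holds because dimensions are preserved in the limit, while intersections can only grow.

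\begin{defn}
The sequence is a \emph{degeneration} $C_\nu\rightsquigarrow C$ if the branches of $C_\nu$ are numbered by $1,\dots,r'$ so that the Hilbert function is independent of $\nu$, and each $L_\ell(\nu)$, $\ell\in\Z^{r'}$, has a limit $N_\ell$.
\end{defn}

We write $C'$ for any of the $C_\nu$, and we mark its invariants with a prime. By (L2), $\cA:=N_0$ is an algebra with $\cO\subset\cA\subset\overline\cO$, and the $N_\ell$ form a decreasing family of $\cA$-modules. By (L3),
\begin{equation}\label{eq:lim}
\rho(\cO,N_\ell)\le\hh'(\ell),\qquad\rho(N_\ell,\cO)\le\hh'^\circ(\ell),\qquad\chi(N_\ell)=|\ell|-\delta' .
\end{equation}
Being finite over $\cO$, the algebra $\cA$ is a product $\cA_1\times\dots\times\cA_s$ of local algebras of reduced curve germs. Let $d_k$ be their delta invariants. We call $\bd=(d_1,\dots,d_s)$ the \emph{type}. Since $\dim\cA/\cO=\delta'$, we have $d:=|\bd|=\delta-\delta'$.

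Each fractional ideal of $\cA$ splits as $N=\prod_kN^{(k)}$. Accordingly $\rho=\sum_k\rho_k$ on such ideals, and $\R^r=\prod_k\R^{r_k}$.

\begin{ex}[One-parameter deformations]\label{ex:one}
Let $\cC\to(\CC,0)$ and $\Sigma$ be as in the introduction, with $\Sigma$ finite over the base. For small $t\neq0$ the fibres of the normalization $\overline\cC$ are smooth. After a finite base change, the branches of $C_t$ correspond to sections $\sigma_1,\dots,\sigma_{r'}$ of $\overline\cC$.

Let $\cN_\ell$ be the coherent sheaf of meromorphic functions on $\cC$ which are holomorphic off $\Sigma$ and have order $\ge\ell_\alpha$ along each $\sigma_\alpha$. Let $p$ be a large power of $\prod_\alpha(z-z(\sigma_\alpha(t)))$. Since $\cC$ is Cohen--Macaulay, $p\cO_\cC\subset\cN_\ell\subset p^{-1}\cO_\cC$. The module $p^{-1}\cO_\cC/\cN_\ell$ has no $t$-torsion. So $\cN_\ell/p\cO_\cC$ is a subbundle of $p^{-1}\cO_\cC/p\cO_\cC$, and its fibre at $t\ne0$ corresponds to $L_\ell(t)$. Hence the limit for $t\to0$ exists, and
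\[
N_\ell=\cN_\ell/t\cN_\ell .
\]
The Hilbert function is determined by finitely many ranks of bundle maps, so it is constant for small $t\ne0$. Thus every sequence $t_\nu\to0$ of small nonzero parameters gives a degeneration, always with the same $N_\ell$. The algebra $\cN_0$ defines the normalization of $\cC$ along $\Sigma$, so the two definitions of the type agree.
\end{ex}

\subsection{The map}
For a degeneration and $(x,u)\in\X(C')\times Q_\bd$ define
\begin{equation}\label{eq:Y}
Y(x,u)=\prod_{k=1}^sY_{\up{u_k},\,d_k-\dn{u_k}}\bigl(N^{(k)}_{\up x},N^{(k)}_{\dn x}\bigr)\subset\R^r,
\end{equation}
where the $k$-th factor is formed over $\cA_k$.

\begin{thm}\label{th:map}
There is a map $\Phi\colon\X(C')\times Q_\bd\to\X(C)$ carried by $Y$. Every such map is a morphism, and any two are homotopic through morphisms.

For a lattice point $\bi\in Q_\bd$, the map $\Phi_\bi$ sends $S'_n$ to $S_n$ for all $n$. So it induces a map $\mathfrak R(C')\to\mathfrak R(C)$ and a $\Z[U]$-morphism $\Phi^*_\bi\colon\HH^*(C)\to\HH^*(C')$, both of degree zero. The morphism $U\Phi_\bi^*$ is independent of $\bi$.
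\end{thm}

\begin{proof}
Passing to a face lowers $\up x,\up u$ and raises $\dn x,\dn u$. This makes all the conditions in \eqref{eq:Y} stronger, so $Y$ is a carrier. We have $N_{\up x}\subset N_{\dn x}$ and $\up{u_k}+d_k-\dn{u_k}\ge d_k$. Hence each $Y(x,u)$ is contractible by Theorem \ref{th:cliff}, and the carrier lemma applies.

For $y\in Y(x,u)$, the inequalities \eqref{eq:tri} and \eqref{eq:lim} give
\begin{align*}
\hh(y)&\le\rho(\cO,N_{\up x})+\rho(N_{\up x},L_{\up y})\le\hh'(x)+|\up u|,\\
\hh^\circ(y)&\le\rho(L_{\dn y},N_{\dn x})+\rho(N_{\dn x},\cO)\le d-|\dn u|+\hh'^\circ(x).
\end{align*}
So carried maps are morphisms. Adding the two lines and using $\delta=\delta'+d$, we get
\begin{equation}\label{eq:w}
w(y)\le w'(x)+\#\{k:u_k\notin\Z\}\qquad\text{for }y\in Y(x,u).
\end{equation}
Hence $\Phi_\bi(S'_n)\subset S_n$. Also, an edge of $Q_\bd$ gives a homotopy between the maps $S'_n\to S_{n+1}$ defined by its two ends. These maps induce the corresponding morphisms $U\Phi^*_\bi$.
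\end{proof}

\begin{prop}\label{prop:AN}
For a one-parameter deformation marked at the origin, $\Phi_{\mathbf 0}$ induces the maps of \cite{AN} on graded roots and on $\HH^0$.
\end{prop}

\begin{proof}
We recall the construction of \cite[\S6.4]{AN}. Every component of $S'_n$ contains an element $\ell$ of the semigroup of $C'$. Pull back the ideals $\cO_{C_t}\cap L_\ell(t)$ to the ambient space, take their limit, and let $F\subset\cO$ be its image. The component of $\ell$ is sent to the component of $\ell_{lim}=\vv(F)$.

By construction $F\subset N_\ell$ and $\dim\cO/F\le\hh'(\ell)$. Put $m=\vv(N_\ell)\le\ell_{lim}$. For generic $f\in N_\ell$ we have $f\cA\subset N_\ell\subset f\overline\cO=L_m$, so $m\in Y(\ell,\mathbf 0)$. For $y$ in the rectangle $[m,\ell_{lim}]$ we then have
\[
\hh(y)\le\hh(\ell_{lim})\le\hh'(\ell),\qquad \hh^\circ(y)\le\hh^\circ(m)\le\hh'^\circ(\ell)+d .
\]
Thus $[m,\ell_{lim}]\cup Y(\ell,\mathbf 0)$ is a connected subset of $S_{w'(\ell)}$. It contains both $\ell_{lim}$ and $\Phi_{\mathbf 0}(\ell)$.
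\end{proof}

This completes the construction of $\Phi$ and the proof of part (a) of the Main Theorem.

\subsection{The Gorenstein case}
If $C$ is Gorenstein, then so are the nearby fibres.

\begin{thm}\label{th:gor}
If $C$ is Gorenstein, then $\Phi$ can be chosen so that
\[
\Phi(c'-x,\bd-u)=c-\Phi(x,u).
\]
\end{thm}

\begin{proof}
On $C'$ we have $L_\ell L_{c'-\ell}\subset\cO_{C'}$, so $N_{c'-\ell}\subset N_\ell^*$ by (L2). By \eqref{eq:star} and \eqref{eq:lim}, both sides have index $\delta'-|\ell|$. Hence
\[
N_{c'-\ell}=N_\ell^* .
\]
On $\cA$-modules the operation $M^*=g^{-1}M^\perp$ acts factor by factor. Therefore
\[
\rho_k(N_{c'-\ell},L_{c-m})=\rho_k(L_m,N_\ell),\qquad \rho_k(L_{c-m},N_{c'-\ell})=\rho_k(N_\ell,L_m).
\]
Substituting in \eqref{eq:Y} gives $Y(c'-x,\bd-u)=c-Y(x,u)$.

In particular, the carrier of the centre $z_0=(c'/2,\bd/2)$ is a finite contractible complex invariant under $\iota$. By the Lefschetz theorem it contains a fixed point of $\iota$, which must be $c/2$. Put $\Phi(z_0)=c/2$.

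Subdivide the source along the half-integer coordinate hyperplanes. Then $z_0$ is a vertex, and the involution permutes all other cells freely. Proceeding by dimension, extend $\Phi$ inside the carrier over one cell of each orbit, and define it on the other cell by symmetry.
\end{proof}

\begin{cor}\label{cor:gor}
Let $C$ be Gorenstein.
\begin{enumerate}
\item[(a)] $\Phi_\bi^*\iota^*=\iota^*\Phi^*_{\bd-\bi}$. Hence $U\Phi^*_{\mathbf 0}$ is equivariant, and so is $\Phi^*_{\bd/2}$ if all $d_k$ are even.
\item[(b)] The map of roots induced by $\Phi_{\mathbf 0}$ is equivariant if and only if $d=0$.
\item[(c)] $w(c/2)\le w'(c'/2)+\#\{k:d_k\text{ is odd}\}$.
\end{enumerate}
\end{cor}

\begin{proof}
Everything except the `only if' in (b) follows from Theorems \ref{th:map} and \ref{th:gor} and from \eqref{eq:w}. Since $w(\pm E_\alpha)=1$, the point $0$ is a component of $S_0$. By symmetry so is $c$. The connected set $Y(0,\mathbf 0)\subset S_0$ contains $0$, so $\Phi_{\mathbf 0}(0)=0$. Equivariance on roots would therefore force $\Phi_{\mathbf 0}(c')=c$. This gives $\delta=\hh(c)\le\hh'(c')=\delta'$, that is, $d=0$.
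\end{proof}

\subsection{Composition}
Let $C'_\nu\rightsquigarrow C$ be a degeneration of type $\bd$, with map $\Phi$. For each $\nu$ let $C''_{\nu\mu}\rightsquigarrow C'_\nu$ $(\mu\to\infty)$ be a degeneration in the same family, with map $\Phi'_\nu$. Assume that its type $\bd'$, as well as the Hilbert function and the number of marked points of $C''_{\nu\mu}$, are independent of $\nu$.

\begin{thm}\label{th:comp}
After passing to a subsequence in $\nu$, the diagonal sequence $C''_{\nu,\mu(\nu)}$ is a degeneration to $C$ whenever $\mu(\nu)$ grows fast enough. Its type $\bd''$ and its map $\Phi''$ do not depend on such $\mu(\nu)$. For large $\nu$,
\[
\Phi\circ(\Phi'_\nu\times\mathrm{id})\simeq\Phi''\circ(\mathrm{id}\times\add)\colon\ \X(C'')\times Q_{\bd'}\times Q_\bd\to\X(C).
\]
Here $\add$ divides the coordinates into groups and adds each group, and $\bd''=\add(\bd',\bd)$.
\end{thm}

\begin{proof}
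Let $N'_\ell(\nu)$ be the limit modules on $C'_\nu$. By \eqref{eq:lim} and (L1) we may assume that $N'_\ell(\nu)\to N''_\ell$ for every $\ell$. If $\mu(\nu)$ grows fast enough, the $N''_\ell$ are the limit modules of the diagonal sequence. Put $\cA'(\nu)=N'_0(\nu)$ and $\cA''=N''_0\subset\cA$.

We index the factors of $\cA''$ by integers $n$. Each factor of $\cA$ lies over one of them, and this groups the coordinates of $Q_\bd$. To group those of $Q_{\bd'}$, let $f\in\cA''$ be the constant $n$ on the $n$-th factor, and choose sections $f_\nu$ of $\cA'(\nu)$ tending to $f$. Take $p_\nu$ as in the proof of (L1). The operators $f_\nu$ on $p_\nu^{-1}\cA'(\nu)/p_\nu\cA'(\nu)$ converge to $f$. So their eigenvalues cluster at the integers $n$, and the spectral projections of these clusters converge to the idempotents of $\cA''$.

Write $k\mapsto n$ if the value of $f_\nu$ at the closed point of $\cA'_k(\nu)$ is near $n$. Apply semicontinuity to the images of the projections. For convergent sequences of fractional $\cA'(\nu)$-ideals and large $\nu$ we obtain
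\begin{equation}\label{eq:loc}
\rho_n(N,M)\le\sum_{k\mapsto n}\rho_k(N(\nu),M(\nu)).
\end{equation}
For $N=\cA$ and $M=\cA''$ this gives $\bd''\le\add(\bd',\bd)$. Both sides have total $\delta-\delta''$, so they are equal.

By Lemma \ref{lem:basic}(b) it suffices to construct the homotopy for $x\in[0,c'']$. Then $y=\Phi'_\nu(x,u')$ stays in a bounded set independent of $\nu$, so only finitely many instances of \eqref{eq:loc} are needed below. Put $z=\Phi(y,u)$ and
\[
(i_n)_n=\add(\up{u'},\up u),\qquad(j_n)_n=\bd''-\add(\dn{u'},\dn u).
\]
Apply \eqref{eq:loc} to the sequences $N'_{\up x}(\nu)$ and $L_{\up y}(\nu)$. With \eqref{eq:tri} and the definitions of the two carriers, this gives
\[
\rho_n(N''_{\up x},L_{\up z})\le\rho_n(N''_{\up x},N_{\up y})+\rho_n(N_{\up y},L_{\up z})\le i_n .
\]
In the same way $\rho_n(L_{\dn z},N''_{\dn x})\le j_n$. So the composite is carried by
\[
\prod_nY_{i_n,j_n}\bigl((N''_{\up x})^{(n)},(N''_{\dn x})^{(n)}\bigr).
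\]
This set also contains the carrier of $\Phi''$ at $(x,\add(u',u))$. It is contractible by Theorem \ref{th:cliff}, and the maps it carries are morphisms, as in Theorem \ref{th:map}. The carrier lemma gives the homotopy.
\end{proof}

\section{Explicit formulas. Examples}

\subsection{Linear models}
We return to Example \ref{ex:one}. Let $D_1,\dots,D_r$ be the components of the special fibre of $\overline\cC$. They correspond to the branches of $C_0$ and have multiplicity one. Let $P_{\beta\alpha}=D_\beta\cdot\sigma_\alpha$ be the rational intersection numbers on the normal surface $\overline\cC$ \cite{M}. They are nonnegative, and
\[
\sum_\beta P_{\beta\alpha}=\operatorname{div}(t)\cdot\sigma_\alpha=1.
\]
The matrix $P$ replaces the map $\ell\mapsto|\ell|$ of \cite{GN} when $C_0$ is reducible.

\begin{prop}\label{prop:lin}
{\rm(a)} For $\Phi_{\mathbf 0}$ one can take the map which sends a lattice point $\ell$ to $\up{P\ell}$ and is multilinear on each cube.

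{\rm(b)} If each $\cA_k$ has one branch, then $P$ has entries $0$ and $1$, and one can take $\Phi(x,u)=Px+2u$. This applies if $C_0$ is irreducible, and also if $d=0$.
\end{prop}

\begin{proof}
Every $\sigma_\alpha$ and every $D_\beta$ belongs to one local factor of $\cN_0$, hence to one factor of $\cA$. We have $P_{\beta\alpha}=0$ unless the two factors agree. Write $|\cdot|_k$ for the sum of the coordinates belonging to $\cA_k$; then $|P\ell|_k=|\ell|_k$. The module $\cN_\ell/\cN_{\ell+E_\alpha}$ is free of rank one over $\CC\{t\}$ and is supported on $\sigma_\alpha$. Starting from $\rho_k(L_0,N_0)=d_k$, we deduce
\begin{equation}\label{eq:ind}
\rho_k(L_m,N_\ell)-\rho_k(N_\ell,L_m)=d_k+|\ell|_k-|m|_k .
\end{equation}

(a) Lift a generic $f\in N_\ell$ to $F\in\cN_\ell$. The divisor $\operatorname{div}F-\sum\ell_\alpha\sigma_\alpha$ is effective and contains no $D_\beta$. So $\vv_\beta(f)=D_\beta\cdot\operatorname{div}F\ge(P\ell)_\beta$, that is, $N_\ell\subset L_{\up{P\ell}}$. By \eqref{eq:ind}, $\rho_k(L_{\up{P\ell}},N_\ell)\le d_k$. By monotonicity, $Y(x,\mathbf 0)$ contains the rectangle with corners $\up{P\dn x}$ and $\up{P\up x}$. The multilinear map sends $x$ into this rectangle, so it is carried by $Y(\,\cdot\,,\mathbf 0)$.

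(b) Each column of $P$ has one nonzero entry, which must be $1$. Each $Y(x,u)$ is a product of intervals, hence convex. So it suffices to treat a lattice point $(\ell,\bi)$, one factor at a time. In the $k$-th factor put $m=|\ell|_k+2i_k$. By \eqref{eq:ind}, the conditions $a(m)\le i_k$ and $b(m)\le d_k-i_k$ are equivalent. By Theorem \ref{th:cliff}, some integer $m_0$ satisfies both conditions. If $m\le m_0$, then $m$ satisfies the first. If $m\ge m_0$, it satisfies the second.
\end{proof}

For irreducible $C_0$ we get $\Phi(x,u)=|x|+2u$, which proves \eqref{eq:intro}.

\subsection{Examples}

\begin{ex}\label{ex:num}
The semigroups $\mathcal S_0=\langle4,9,14\rangle\subset\mathcal S_t=\langle4,9,10\rangle$ are symmetric, with $\delta=10$ and $\delta=8$. The inclusion gives \eqref{eq:intro} for $i=0$, and the two symmetries then give it for $i=2$. But
\[
\hh_0(10)=4>3=\hh_t(8)+1 .
\]
So only the middle inequality fails. It shows that no branch with semigroup $\mathcal S_0$ deforms to one with semigroup $\mathcal S_t$.
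\end{ex}

\begin{ex}\label{ex:2552}
Let $C_t=\{(x^2+ty^3+y^5)(y^2+tx^3+x^5)=0\}$, marked at the origin. The algebra $\cA$ consists of two ordinary cusps. Hence $\bd=(1,1)$ and $\Phi(x,u)=x+2u$.

The weights of $C_0$ are tabulated in \cite[\S4.5]{AN}. The space $S_{-2}$ consists of seven points. The group $\HH^1(C_0)=H^1(S_{-1})=\Z^2$ comes from the holes at $(3,3)$ and $(5,5)$. For $t\neq0$ the space $S'_{-2}$ consists of $(2,2)$ and $(4,4)$, and $S'_{-1}$ consists of the edges at these two points. So $\Phi_{\mathbf 0}$ reaches two of the seven minima, and $\Phi^*_{\mathbf 0}$ vanishes on $\HH^1(C_0)$.

In contrast, $\Phi$ maps $S'_{-2}\times Q_\bd$ onto the squares $[2,4]^2$ and $[4,6]^2$. Their corners are all seven minima, and their boundaries form a basis of $H_1(S_{-1})$.
\end{ex}

\begin{ex}[Optimality]
We prove part (d) of the Main Theorem. Given $\bd$, let $C_t\subset\CC^{2s}$ be the union of the curves
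\[
y_k^2=x_k^3\,(t+x_k^{2d_k})\qquad(1\le k\le s),
\]
placed in complementary coordinate planes and marked at the origin. The family is flat. Its normalization is the disjoint union of the surfaces $\eta_k^2=x_k(t+x_k^{2d_k})$. So its type is $\bd$, and $\Phi(x,u)=x+2u$.

Put $\mathbf 2=(2,\dots,2)$. Then $c'=\mathbf 2$, $\hh'(\mathbf 2)=1$ and $\hh'^\circ(\mathbf 2)=0$. On $C_0$ we have $c=\mathbf 2+2\bd$ and
\[
\hh(m)=1-s+\sum_k\up{m_k/2}\qquad\text{for }(1,\dots,1)\le m\le c+(1,\dots,1).
\]
It follows that the points $\Phi_\bi(\mathbf 2)=\mathbf 2+2\bi$ are distinct isolated points of $S_{2-2s}$, while $\mathbf 2\in S'_{2-2s}$. Hence the $\Phi^*_\bi$ are linearly independent, already on $\HH^0$.

Finally, let $Z$ be any bifiltered space with a morphism $\Psi\colon\X(C_t)\times Z\to\X(C_0)$. Define $\psi\colon Z\to Q_\bd$ by
\[
\mathbf 2+2\psi(z)=\min\{\max\{\Psi(\mathbf 2,z),\mathbf 2\},c\}.
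\]
Since $\cO\cap L_{\mathbf 2}$ is the maximal ideal, $\hh(\max\{y,\mathbf 2\})=\max\{\hh(y),1\}$. So the right hand side has $\hh\le1+\hh(z)$ and $\hh^\circ\le\hh^\circ(z)$. On the other hand, for $u\in Q_\bd$,
\[
\hh(\mathbf 2+2u)=1+|\up u|,\qquad\hh^\circ(\mathbf 2+2u)=|\bd-\dn u| .
\]
Thus $\psi$ is a morphism, and $Q_\bd$ is the best possible factor for deformations of type $\bd$.
\end{ex}

\end{document}
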